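\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\qc}{G(r,p,q,n)}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title[Reflection groups and monomial models]{Complex reflection groups and their monomial models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A model of a finite group is the multiplicity-free sum of its irreducible complex representations. Caselli constructed a model by monomial matrices for the reflection group $G(r,p,n)$ when $\GCD(p,n)\le 2$. We prove that $G(r,p,n)$ has a model by monomial matrices if and only if $n\le 4d$ for every divisor $d\ge3$ of $\GCD(p,n)$, and we solve the same problem for all projective reflection groups $\qc$. A uniform model, in general not monomial, is constructed for all values of the parameters.
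\end{abstract}

\maketitle

\section{Introduction}

Following Bernstein, Gelfand and Gelfand \cite{BGG}, a \emph{model} of a finite group is a complex representation in which every irreducible representation occurs exactly once. The combinatorial models of the symmetric groups \cite{APR1,IRS} and of the wreath products $G(r,1,n)$ \cite{APR2,B} are \emph{monomial}: the group permutes a basis up to scalars. Equivalently, they are sums of representations induced from linear characters of subgroups. This property is often made part of the definition of a model, as in \cite{CM,MZ}.

The main theorem of Caselli's paper \cite{Ca} provides a monomial model for the reflection groups $G(r,p,n)$ with $\GCD(p,n)\le2$, and hence for their quotients $\qc$ by scalar subgroups. Its decomposition was determined by Caselli and Fulci \cite{CF}. Other later work concerns models whose inducing subgroups have a prescribed form. Marberg \cite{Ma} classified the reflection groups with a generalized involution model, and Caselli and Marberg \cite{CM} obtained a partial classification for the groups $\qc$. For finite Coxeter groups, perfect models were classified by Marberg and Zhang \cite{MZ} and quasiparabolic models by Zhang \cite{Zh}. These results do not decide whether $G(r,p,n)$ has a monomial model when $\GCD(p,n)>2$.

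Our main result (Theorem \ref{main}) answers this question with no restriction on the inducing subgroups: \emph{the group $G(r,p,n)$ has a monomial model if and only if}
$$
n\le 4d\quad\textit{for every divisor $d\ge3$ of }\GCD(p,n).
$$
The same criterion holds for $\qc$, except that multiples of $4$ are disregarded when $r\equiv p\equiv q\equiv n\equiv4 \bmod 8$. The model is constructed whenever it exists. We also remove the hypothesis on $\GCD(p,n)$ altogether by giving up monomiality, as the criterion forces us to do: Theorem \ref{uniform} gives a uniform model for every group $\qc$. As in \cite{Ca}, the $34$ exceptional reflection groups are not considered.

Most of the work lies in the proof of nonexistence. It uses the Brauer trees of the symmetric groups and a comparison between the order of a primitive group and the number of involutions. The latter device is taken from the study of multiplicity-free characters of symmetric groups \cite{Sa,Tu,Wil}, and the bounds that we quote for it depend on the classification of finite simple groups.

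The known results that we use are gathered in \S\ref{notation}. In \S\ref{wp} we show that $S_m\wr C_d$ has a monomial model if and only if $m\le4$ or $d\le2$. The classification of the groups $\qc$ is deduced in \S\ref{class}, and the uniform model is described in \S\ref{models}.

\section{Notation and preliminaries}\label{notation}

We write $[n]=\{1,\ldots,n\}$, $\Z_r=\Z/r\Z$ and $\zeta_r=e^{2\pi i/r}$. The group $G(r,n)$ consists of the $n\times n$ monomial matrices whose nonzero entries are $r$-th roots of unity. For $g\in G(r,n)$ let $|g|\in S_n$ be the underlying permutation, let $\zeta_r^{z_i(g)}$ be the nonzero entry in row $i$, and let $z(g)=\sum_iz_i(g)\in\Z_r$ be the \emph{color} of $g$. For $p\mid r$, the subgroup $G(r,p,n)$ is defined by $z(g)\equiv0\bmod p$. If also $q\mid r$ and $pq\mid rn$, it contains $C_q=\langle\zeta_qI\rangle$, and $\qc\eqdef G(r,p,n)/C_q$.

For $g,v\in G(r,n)$ with $v$ symmetric, put $\langle g,v\rangle=\sum_iz_i(g)z_i(v)$, and let $\inv_v(g)$ be the number of $2$-cycles of $|v|$ which are inversions of $|g|$.

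\begin{thm}[{\cite[Theorem 3.2 and Corollary 3.9]{Ca}}]\label{caselli}
Let $M$ have a basis $\{C_v\}$ indexed by the symmetric matrices $v\in G(r,q,n)$. Then
$$
\varrho(g)C_v=\zeta_r^{\langle g,v\rangle}(-1)^{\inv_v(g)}C_{|g|v|g|^{-1}}\qquad(g\in G(r,n))
$$
makes $M$ a model of $G(r,n)/C_q$.
\end{thm}

In particular symmetric groups, and therefore their direct products, have monomial models.

\begin{lem}\label{little}
\begin{enumerate}
\item If $G$ has a monomial model, so has every quotient of $G$.
\item Let $G=A\rtimes S$ with $A$ abelian. Then $G$ has a monomial model if and only if the stabilizer $S_\alpha$ has one for every $\alpha\in\Irr(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ be a $G$-model which is a direct sum of lines permuted by $G$. Let $\alpha$ be a linear character of a normal subgroup $A$, with idempotent $e_\alpha\in\C A$. All lines in one $A$-orbit have the same image under $e_\alpha$, and this image lies in the span of the orbit. So $e_\alpha V$ is the direct sum of the nonzero images, and these are permuted by the stabilizer of $\alpha$. Taking $\alpha$ trivial gives (1).

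In (2), the irreducible representations of $G$ are the $\Ind_{A\rtimes S_\alpha}^G(\alpha\otimes U)$, where $\alpha$ runs over orbit representatives and $U\in\Irr(S_\alpha)$ \cite[\S8.2]{Se}. Hence $e_\alpha V$ is a monomial $S_\alpha$-model. Conversely, monomial $S_\alpha$-models $V_\alpha$ give the monomial $G$-model $\bigoplus_\alpha\Ind_{A\rtimes S_\alpha}^G(\alpha\otimes V_\alpha)$.
\end{proof}

We identify a partition $\lambda$ of $k$ with the corresponding character of $S_k$, and a prime denotes multiplication by the sign character. A character \emph{contains} another if their difference is a character or zero. We write $\sigma\circ\chi$ for the character induced from the character $\sigma\otimes\chi$ of a Young subgroup. For partitions $\lambda$ and $\chi$, the lexicographically largest constituent of $\lambda\circ\chi$ is their row-wise sum. So $\sigma\circ\chi$ has two distinct constituents whenever $\sigma$ has.

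Let $\ell\ge5$ be a prime and $\ell\le k\le2\ell-2$. Adding to $(k-\ell)$ a rim hook of length $\ell$ with one, two or three rows gives
$$
a_k=(k),\quad x_k=(\ell-1,k-\ell+1),\quad
b_k=\begin{cases}(\ell-2,k-\ell+1,1)&\text{if }k<2\ell-2,\\(\ell-2,\ell-2,1,1)&\text{if }k=2\ell-2.\end{cases}
$$
We put
$$\varphi_k\eqdef a_k-x_k+b_k.$$
By the Murnaghan--Nakayama rule $\varphi_k$ takes the value $3$ on $\ell$-cycles. The principal $\ell$-block of $S_k$ has weight one, and its Brauer tree is a path with $\ell$ vertices beginning with $a_k,x_k,b_k$ \cite[Chapter 6]{JK}. Its indecomposable projective characters are the sums of two adjacent vertices. Here and below ``projective'' refers to the prime $\ell$. Thus $a_k+x_k$ and $x_k+b_k$ are projective, and
\begin{equation}\label{proj}
\langle\sigma,\varphi_k\rangle\ge0\quad\text{for every projective character $\sigma$ of $S_k$.}
\end{equation}
Characters of defect zero are projective, and induction preserves projectivity.

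By theorems of Jordan and Marggraf \cite[Theorems 13.8 and 13.9]{Wie}, a primitive group of degree $k$ containing an $\ell$-cycle is $(k-\ell+1)$-transitive, and it contains $A_k$ if $k\ge\ell+3$. Let $t_k$ be the dimension of the model of $S_k$. It counts the solutions of $\sigma^2=1$, so $t_{k+1}=t_k+kt_{k-1}$. In particular $t_7=232$, $t_8=764$ and $t_9=2620$.

\begin{lem}\label{order}
If $k\ge13$ and $N\le S_k$ is primitive and does not contain $A_k$, then $[S_k:N]>t_k$.
\end{lem}
\begin{proof}
The recursion shows that $k!/t_k$ is nondecreasing, and that it exceeds $10^4$, $10^5$, $4\cdot10^5$, $4\cdot10^8$ for $k=13,15,16,21$ respectively. The lists of primitive groups \cite{RD} give $|N|\le5616$ for $k=13,14$, $|N|\le20160$ for $k=15$, $|N|\le322560$ for $16\le k\le21$, and $|N|\le|M_{24}|<3\cdot10^8$ for $22\le k\le24$. For $k>24$ we have $|N|<2^k$ by \cite[Corollary 1.2]{Mar}. The inequality $t_k\le k!/2^k$ holds for $k=23,24$, and then for all larger $k$ by the recursion.
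\end{proof}

\section{The case of cyclic wreath products}\label{wp}

In this section the cyclic group $C_d$ acts on $d$ coordinates, indexed by $\Z_d$, by shifts.

\begin{thm}\label{wreath}
Let $Y=S_{m_1}\times\cdots\times S_{m_h}$. Then $Y\wr C_d$ has a monomial model if and only if $d\le2$ or $m_i\le4$ for all $i$.
\end{thm}

We begin with the constructions. The case $d=2$ is essentially due to Baddeley \cite{B}.

\begin{prop}\label{exist}
If $d\le2$ or $m_i\le4$ for all $i$, then $Y\wr C_d$ has a monomial model.
\end{prop}
\begin{proof}
The irreducible representations of $Y\wr C_d$ are obtained as follows. Take a sequence $(V_i)_{i\in\Z_d}$ of irreducible representations of $Y$, up to shifts, with stabilizer $C_s\le C_d$. Let $C_s$ act on $\bigotimes V_i$ by permuting the factors, twist by one of the $s$ linear characters of $C_s$, and induce from $Y^d\rtimes C_s$. The irreducible representations of $S_m$ are monomial for $m\le4$. So if all $m_i\le4$, every irreducible representation of $Y\wr C_d$ is monomial.

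For arbitrary $Y$ let $V$ be a monomial $Y$-model; this settles $d=1$. For $d=2$ take $(V\otimes V)\oplus\C Y$. Here $Y^2$ acts on $\C Y$ by $y\mapsto y_0yy_1^{-1}$, and the generator of $C_2$ acts by the flip on $V\otimes V$ and by $y\mapsto-y^{-1}$ on $\C Y$. Both summands are monomial. The first contains once each representation with $V_0\ne V_1$, and each $V_0\otimes V_0$ with the flip. Since the irreducible representations of $Y$ are orthogonal, the second is the sum of all $V_0\otimes V_0$ with minus the flip.
\end{proof}

By Lemma \ref{little}(1), the converse has to be proved only for $Y=S_m$. \emph{For the rest of this section $K=S_m$ with $m\ge5$, $d\ge3$, and we assume that $K\wr C_d$ has a monomial model.}

An irreducible character of $K^J$, for $J\subseteq\Z_d$, is a \emph{word} $w=(w_i)_{i\in J}$ with letters in $\Irr(K)$. For $J=\Z_d$ let $s(w)$ be the number of shifts fixing $w$. By the description above, the character of the model restricts to $K^d$ as
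$$
\Sigma\eqdef\sum_ws(w)\,w.
$$
A pair $\{i,j\}\subseteq\Z_d$ is \emph{antipodal} if $d$ is even and $j=i+d/2$.

\begin{lem}\label{words}
Let $w\ne\tilde w$ agree outside a pair $\{i,j\}$, and let $s(w),s(\tilde w)\ge2$. Then $w$ and $\tilde w$ differ in both coordinates, the pair is antipodal, and one of $s(w),s(\tilde w)$ equals $2$.
\end{lem}
\begin{proof}
Say $\lambda=w_i\ne\tilde w_i$. The sum $f_t(w)=\sum_{h:\,w_h=\lambda}\zeta_d^{th}$ is unchanged by multiplication by $\zeta_{s(w)}^t$, so it vanishes unless $s(w)\mid t$. The same holds for $\tilde w$. Now $f_t(w)-f_t(\tilde w)=\zeta_d^{ti}+\varepsilon\zeta_d^{tj}$, with $\varepsilon\in\{0,\pm1\}$ independent of $t$. Taking $t=1$ gives $\varepsilon=1$ and $j=i+d/2$. Then the difference is nonzero for $t=2$, which gives the last assertion.
\end{proof}

A \emph{box} is a set partition of $\Z_d$ together with a nonzero character of $K^J$ for each part $J$. These characters are its \emph{factors}, and their tensor product is the character of the box. A \emph{tiling} is a shift-invariant multiset of boxes whose characters add up to $\Sigma$.

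\begin{lem}\label{mult}
Let $F$ be the factor on $J$ of a box in a tiling.
\begin{enumerate}
\item If $|J|=1$ then $F$ is multiplicity-free.
\item If $|J|=2$ then all multiplicities in $F$ are at most $2$.
\item Two words differing in exactly one coordinate cannot both have multiplicity at least $2$ in $F$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $e$ be the number of shifts fixing the box. The shifts fixing a word $w$ move the box to at least $s(w)/e$ distinct boxes, all containing $w$ equally often. So every multiplicity in the box is at most $e$. On the other hand, the box has at least $\lceil e/|J|\rceil$ factors which are shifts of $F$. If $c$ is a multiplicity in $F$ we get $c^{\lceil e/|J|\rceil}\le e$, which gives (1) and (2). Part (3) follows from Lemma \ref{words}.
\end{proof}

Tilings arise in the following way. The $K^d$-orbits on the lines of the monomial model give a decomposition
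\begin{equation}\label{orbits}
\Sigma=\sum_{(H,\theta)}\Ind_H^{K^d}\theta,
\end{equation}
where $H$ is the stabilizer of a line and $\theta$ is its character on that line. The group $C_d$ permutes these orbits. Suppose that to each $H$ we attach a set partition of $\Z_d$ and subgroups $Q_J\le K^J$ with $H\le Q=\prod_JQ_J$, by a rule compatible with conjugation in $K\wr C_d$. Each irreducible constituent $\bigotimes_JU_J$ of $\Ind_H^Q\theta$, counted with multiplicity, gives a box with factors $\Ind_{Q_J}^{K^J}U_J$. All these boxes form a tiling. The \emph{fine tiling} is obtained from the partition into singletons and the projections $P_i\le K$ of $H$.

We now fix a prime $\ell$ with $\ell\le m\le2\ell-2$. We take $\ell=5$ for $m=5,6$ and $\ell=7$ for $7\le m\le12$. For $m\ge13$ we take the largest prime $\ell\le m$, which is allowed by Bertrand's postulate. We write $a,x,b,\varphi$ for $a_m,x_m,b_m,\varphi_m$. Given $H$ as in \eqref{orbits}, let $R_i$ be the subgroup generated by the $\ell$-cycles of $P_i$, regarded as a subgroup of the $i$-th factor of $K^d$.

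Any two $\ell$-cycles of $K$ overlap. So if $R_i\ne1$ it has a single nontrivial orbit, of size $k\ge\ell$ say, and it is primitive on this orbit because $\ell>k/2$. If $N$ is its normalizer in $S_k$, then $P_i\le N\times S_{m-k}$.

\begin{lem}\label{list}
If $R_i$ is neither trivial nor $A_k$, then it appears in the following table.
$$
\begin{array}{c|c|l}
\ell&k&R_i\\ \hline
5&5&C_5\\
5&6&PSL_2(5)\\
7&7&C_7,\ PSL_3(2)\\
7&8&AGL_1(8),\ AGL_3(2),\ PSL_2(7)\\
7&9&PSL_2(8)
\end{array}
$$
If $R_i$ is $PSL_3(2)$, $PSL_2(7)$ or $PSL_2(8)$, then $R_i\le H$.
\end{lem}
\begin{proof}
Let $U_i\in\Irr(P_i)$ give a factor of the fine tiling, and let $U\otimes\chi$ be an irreducible constituent of the character it induces on $N\times S_{m-k}$. By Lemma \ref{mult}(1), $(\Ind_N^{S_k}U)\circ\chi$ is multiplicity-free. Hence so is $\Ind_N^{S_k}U$, and
\begin{equation}\label{degree}
[S_k:N]\,U(1)\le t_k.
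\end{equation}
By Lemma \ref{order} we have $k\le12$, so $\ell\in\{5,7\}$. Also $k\le\ell+2$ by Jordan's theorem, and the table is read off the list of primitive groups of degree at most $9$.

Suppose that $R_i$ is one of the three simple groups in the last assertion and that $R_i\not\le H$. Since $H\cap R_i$ is normal in $P_i$, it is trivial. So the character of $\prod_jP_j$ induced by $\theta$ restricts to a multiple of the regular character of $R_i$, and $U$ can be chosen over any irreducible character of $R_i$. In the three cases $N$ is $PSL_3(2)$, $PGL_2(7)$, $P\Gamma L_2(8)$, of index $30$, $120$, $240$. We can take $U(1)\ge8$, $8$, $27$ respectively, the last because $N$ permutes transitively the three characters of degree $9$ of $PSL_2(8)$ \cite{At}. Each case contradicts \eqref{degree}.
\end{proof}

\begin{lem}\label{positive}
Let $U_i\in\Irr(P_i)$, and assume that $U_i$ is trivial on $R_i$ if $R_i$ is perfect. Then $\Ind_{P_i}^KU_i$ has nonnegative inner product with $\varphi$ and with $\varphi'$.
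\end{lem}
\begin{proof}
The hypothesis is preserved by multiplication by the sign, so it is enough to treat $\varphi$. Write $R=R_i$. If $R=1$ then $\ell\nmid|P_i|$ and \eqref{proj} applies. Otherwise $\Ind_{P_i}^KU_i$ is a sum of characters $\sigma\circ\chi$, where $\sigma=\Ind_N^{S_k}U$ and $U\in\Irr(N)$ is trivial on $R$ if $R$ is perfect. We first show that $\langle\sigma,\varphi_k\rangle\ge0$.

Since $R$ is transitive on the subsets of size $k-\ell+1$, it has no fixed vector in $x_k$. So if $U$ is trivial on $R$, then $\sigma$ does not contain $x_k$ and the claim holds.

If $U$ is nontrivial on $R$, then $R=E\rtimes C_\ell$ is $C_\ell$ or $AGL_1(8)$, with $|E|=1$ or $8$, and $N$ is $AGL_1(\ell)$ or $A\Gamma L_1(8)$. If $U$ is nontrivial on $E$, it has degree $7$ and defect zero, and \eqref{proj} applies. If $U$ is trivial on $E$, then $U=\Ind_R^N\xi$ for a nontrivial linear character $\xi$ of $R/E$, because $N/E$ is a Frobenius group with kernel $R/E$. All elements of $R\setminus E$ are $\ell$-cycles, so
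$$
\langle\sigma,\varphi_k\rangle=\langle\xi,\varphi_k|_R\rangle=\frac{\langle\Ind_E^{S_k}1,\varphi_k\rangle-3}{\ell}\ge-\frac3\ell.
$$
The left-hand side is an integer, and the claim follows.

A partition of $k$ whose diagram lies inside that of $x$ is either $x_k$ or has all hook lengths less than $\ell$, and in the second case it has defect zero. By the claim, we can remove all these constituents from $\sigma$ by subtracting characters of defect zero and copies of $a_k+x_k$ and $x_k+b_k$. Thus $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is projective and $\sigma_2$ is a character, possibly zero, such that $\sigma_2\circ\chi$ does not contain $x$. As $m-k<\ell$, the character $\sigma_1\circ\chi$ is projective, and we conclude by \eqref{proj}.
\end{proof}

Let $\mathcal G$ be the group of permutations of $\Irr(K)$ generated by $\lambda\mapsto\lambda'$ and by the automorphisms of $K$. Its elements have order at most $2$. For $\gamma\in\mathcal G$ put $\Delta_\gamma=\sum_\lambda\lambda\otimes\gamma(\lambda)$.

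\begin{prop}\label{tiling}
There is a tiling in which every factor is of one of the following two kinds:
\begin{itemize}
\item a \emph{single} factor: a multiplicity-free character $\sigma$ of $K$, of degree dividing $m!$, with $\langle\sigma,\varphi\rangle\ge0$ and $\langle\sigma,\varphi'\rangle\ge0$;
\item a \emph{double} factor: a character $\Delta_\gamma$ of $K^2$, with $\gamma\in\mathcal G$.
\end{itemize}
\end{prop}
\begin{proof}
Given $H$, let $D$ be the last term of the derived series of the subgroup generated by the elements of order $\ell$ of $H$. It is perfect and normal in $H$, so $\theta$ is trivial on $D$. Its $i$-th projection is $R_i$ if $R_i$ is perfect, and is trivial otherwise, by Lemma \ref{list}. Take the finest set partition of $\Z_d$ for which $D$ is the product of its projections $D_J$ to the parts. Put $Q_J=P_i$ if $J=\{i\}$, and let $Q_J$ be the normalizer of $D_J$ in $K^J$ if $|J|\ge2$.

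We obtain a tiling with factors $F=\Ind_{Q_J}^{K^J}U_J$, where $U_J$ is irreducible and trivial on $D_J$. If $|J|=1$ then $F$ is a single factor, by Lemmas \ref{mult} and \ref{positive} and because $U_J(1)$ divides $|Q_J|$.

Let $|J|\ge2$. For $i\in J$ the group $R_i$ is nontrivial and perfect. Moreover $H$ contains no $\ell$-cycle of $R_i$. Otherwise, by Sylow's theorem, it would contain $R_i$, so that $R_i\le D$ and $\{i\}$ would be a part. By Lemma \ref{list}, $R_i$ is therefore isomorphic to an alternating group or is $AGL_3(2)$. These two types have no common composition factor, so by Goursat's lemma and the minimality of $J$ only one of them occurs in $J$. We use the fact that a subdirect product of nonabelian simple groups is a direct product of diagonal subgroups \cite[p.~328]{Sc}.

\smallskip
\noindent\emph{Case 1: $R_i=AGL_3(2)$ for all $i\in J$.} Let $R=\prod_{i\in J}R_i$ and let $E$ be the product of the translation subgroups. Then $D_JE/E$ is a product of diagonal subgroups of $GL_3(2)^J$. None of these involves just one coordinate $i$, for then the square of a suitable element of $D_J$ would be a $7$-cycle of $R_i$. Let $i\ne j$ belong to the same diagonal subgroup.

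The group $D_JE/E$ is self-normalizing in $R/E$. An element of $E$ normalizing $D_J$ gives a $D_J$-fixed vector of $E/(E\cap D_J)$, and this module has no trivial composition factor. Hence $D_J$ is self-normalizing in $R$. Since $AGL_3(2)$ is self-normalizing in $S_8$, we get $Q_J=D_J\times S_{m-8}^J$ and $U_J=1\otimes\bigotimes_h\chi_h$.

Let $\tau$ be the unique irreducible character of degree $6$ of $GL_3(2)$. Then $\Ind_{D_J}^R1$ contains the trivial character, and also the character which is $\tau$ in the coordinates $i,j$ and trivial elsewhere. Both $1$ and $\tau$ occur in the restrictions of $(4,4)$ and $(2^4)$ to $AGL_3(2)$. Indeed, on $A_8\cong GL_4(2)$ these two characters become the nontrivial constituent of the action on the $15$ nonzero vectors, and $AGL_3(2)$ is the stabilizer of a vector, acting with character $1+\tau$ on the seven planes through it. So, with $\eta=(4,4)+(2^4)$, the factor $F$ contains $2\bigotimes_h(\eta\circ\chi_h)$. This contradicts Lemma \ref{mult}(3).

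\smallskip
\noindent\emph{Case 2: the $R_i$ are isomorphic to alternating groups.} Now $D_J$ is a single diagonal subgroup. The groups $PSL_2(5)$ and $A_6$ occur only for $m=6$. So, after applying an automorphism of $K$ in each coordinate, $D_J$ is the diagonal copy of a standard $A_k$ with $5\le k\le m$. Then $Q_J=\mathrm{diag}(S_k)\times S_{m-k}^J$. After multiplying one coordinate by the sign if necessary, we have
$$
F=\sum_{(\lambda_i)}\Big\langle\prod_{i\in J}\lambda_i,1\Big\rangle\bigotimes_{i\in J}(\lambda_i\circ\chi_i),
$$
where the $\chi_i\in\Irr(S_{m-k})$ are fixed and the $\lambda_i$ run over $\Irr(S_k)$. These normalizations do not affect the conclusions of Lemma \ref{mult}. Put $\lambda=(k-2,2)$ and $\mu=(k-2,1,1)$.

The Kronecker square of $\mu$ contains both $\lambda$ and $(k-3,2,1)$ twice \cite{Re}. If $|J|\ge3$, take $\lambda_i=\mu$ in two coordinates, either of these two characters in a third, and the trivial character elsewhere. This contradicts Lemma \ref{mult}(3).

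So $J=\{i,j\}$ and $F=\sum_{\nu\vdash k}(\nu\circ\chi_i)\otimes(\nu\circ\chi_j)$. If $k=m-1$ then $m\ge6$, and $(m-3,2,1)\otimes(m-3,2,1)$ has multiplicity $3$ in $F$, against Lemma \ref{mult}(2). Suppose that $k\le m-2$. For a partition $\chi$ of $m-k$, Mackey's formula gives, in terms of skew characters,
$$
\langle\lambda\circ\chi,\mu\circ\chi\rangle=\sum_{\alpha,\beta}\langle\lambda/\alpha,\mu/\beta\rangle\langle\chi/\beta,\chi/\alpha\rangle.
$$
The term $\alpha=\beta=(1)$ is positive. So is the term in which $\alpha=\beta$ is a partition of $2$ contained in $\chi$, since $\lambda/\alpha$ and $\mu/\alpha$ both contain $(k-3,1)$. Hence the inner product is at least $2$. If $\kappa$ is a common constituent of $\lambda\circ\chi_j$ and $\mu\circ\chi_j$, then $F$ contains $(\lambda\circ\chi_i+\mu\circ\chi_i)\otimes\kappa$. This character has a multiplicity at least $3$ or two multiplicities at least $2$, against Lemma \ref{mult}.

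Therefore $k=m$, and undoing the normalizations gives $F=\Delta_\gamma$.
\end{proof}

From now on we use only the tiling of Proposition \ref{tiling}. All its boxes are multiplicity-free. Put $X=\{x,x'\}$. We record three facts.
\begin{itemize}
\item A single factor containing $x$ contains $a$ or $b$, and one containing $x'$ contains $a'$ or $b'$.
\item The characters $a,x,b,a',x',b'$ are distinct, except that $b=b'$ for $m=5,6$.
\item Each $\gamma\in\mathcal G$ acts on these characters either trivially or as $\lambda\mapsto\lambda'$, since the outer automorphism of $S_6$ fixes them.
\end{itemize}

Fix two coordinates $i,j$ and a word $y$ on the others. For a character or a box $\Pi$, the \emph{slice} $\Pi[y]$ is the character of $K^2$, possibly zero, in which $\lambda\otimes\mu$ has the multiplicity that $(\lambda,\mu,y)$ has in $\Pi$. Let $\psi_1,\psi_2\in\{\varphi,\varphi'\}$ and $\Gamma=\sum_{\lambda\in\Irr(K)}\lambda$. Then
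$$
\langle\Gamma\otimes\Gamma,\psi_1\otimes\psi_2\rangle=1,\qquad
\langle\Delta_\gamma,\psi_1\otimes\psi_2\rangle=\langle\gamma\psi_1,\psi_2\rangle\ge0,
$$
and the last number is $3$ if $\psi_2=\gamma\psi_1$. The contradiction will come from comparing these values $1$ and $3$. For every box $\Pi$ we have
\begin{equation}\label{slice}
\langle\Pi[y],\psi_1\otimes\psi_2\rangle\ge0,
\end{equation}
\emph{unless $\Pi[y]\ne0$ and a double factor of $\Pi$ joins $i$ or $j$ to a third coordinate $h$ with $y_h\in X$.} Indeed, in all other cases a nonzero slice is either some $\Delta_\gamma$ or a product $\sigma_1\otimes\sigma_2$, where each $\sigma_t$ is a single factor or an irreducible character outside $X$.

Call a box \emph{oblique} if it has a double factor on a pair which is not antipodal. We write $\lambda^d$ for the constant word with letter $\lambda$.

\begin{lem}\label{oblique}
Let $\Pi$ be an oblique box. Then $m\le6$, the box $\Pi$ has only one double factor, and its $d$ shifts are distinct. If $d\le4$, then $b$ is the only constituent outside $X$ of each single factor of $\Pi$, and $\Pi$ contains $b^d$.
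\end{lem}
\begin{proof}
Let $\Delta_\gamma$ be a factor of $\Pi$ on the non-antipodal pair $\{i,j\}$. Each of the other factors contains a word with no letter in $X$. Choose one for each factor, and let $y$ be the resulting word. Then $\Pi[y]=\Delta_\gamma$, and \eqref{slice} holds for all boxes. So
$$
\langle\Sigma[y],\psi\otimes\gamma\psi\rangle\ge3\qquad\text{for $\psi=\varphi$ and $\psi=\varphi'$}.
$$
In particular $\Sigma[y]\ne\Gamma\otimes\Gamma$. By Lemma \ref{words} exactly one word $w=(\lambda,\mu,y)$ has $s(w)>1$, and we get $(s(w)-1)\langle\lambda,\psi\rangle\langle\mu,\gamma\psi\rangle\ge2$ for both choices of $\psi$. Thus $\lambda$ and $\mu$ occur in both $\varphi$ and $\varphi'$. It follows that $\lambda=\mu=b=b'$, $m\le6$ and $s(w)\ge3$.

This holds for every choice of $y$. By Lemma \ref{words}, two choices cannot differ in just one or two coordinates. So each of the other factors contains only one word with no letter in $X$, and hence is not a double factor. No nontrivial shift preserves $\{i,j\}$, so the shifts of $\Pi$ are distinct. If $d\le4$ then $s(w)\ge3$ forces $w=b^d$, and $\Pi$ contains this word because $\gamma(b)=b$.
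\end{proof}

\begin{proof}[Proof of Theorem \ref{wreath}]
It remains to derive a contradiction from the tiling. Consider the words with the letter $x$ in all coordinates except possibly the coordinate $0$. Their multiplicities in $\Sigma$ form the character $\Gamma+(d-1)x$ of $K$, whose inner product with $\varphi$ is $2-d$. A box contributes to this character zero, a single factor, or an irreducible character coming from a double factor. Hence
\begin{itemize}
\item[$(*)$] at least $d-2$ boxes, counted with multiplicity, contain $x^d$ and have the coordinate $0$ in a double factor.
\end{itemize}

Suppose that an oblique box $\Pi$, with double factor $\Delta_\gamma$ on $\{i,j\}$, contains $x^d$. Then $\gamma(x)=x$, so $\gamma\varphi'=\varphi'$. The $d$ shifts of $\Pi$ exhaust the multiplicity of $x^d$ in $\Sigma$, and exactly two of them have the coordinate $0$ in a double factor. So $d\le4$ by $(*)$. By Lemma \ref{oblique} every single factor of $\Pi$ is $b+x$ or $b+x+x'$. The second has degree $14$ for $m=5$ and $34$ for $m=6$, which does not divide $m!$. So all single factors equal $b+x$.

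Take slices in the coordinates $i,j$ at $y=(b,\ldots,b)$, and pair them with $\varphi'\otimes\varphi'$. The slice $\Sigma[y]=\Gamma\otimes\Gamma+(d-1)\,b\otimes b$ gives $d$. The box $\Pi$ gives $3$. Each of its $d-1$ other shifts has slice $\sigma_1\otimes\sigma_2$ with $\sigma_1,\sigma_2\in\{b,b+x\}$, and gives $1$. By \eqref{slice} we get $d\ge d+2$, which is absurd.

So $d$ is even, and every box in $(*)$ has a factor $\Delta_\gamma$ on $\{0,d/2\}$ with $\gamma$ fixing $a,x,b$ and their conjugates. All these boxes contain the word with $a$ in the coordinates $0,d/2$ and $x$ elsewhere, which has multiplicity $2$ in $\Sigma$. Hence $d=4$, and there are two such boxes $\Pi_1,\Pi_2$. Let $F_t$ be the product of the factors of $\Pi_t$ on $\{1,3\}$. It contains $x\otimes x$. We now take slices in the coordinates $0,2$.

If $F_1$ and $F_2$ are both double factors, then both contain $y=(a,a)$. Pairing $\Sigma[y]=\Gamma\otimes\Gamma+\Delta_{\rm id}+2\,a\otimes a$ with $\varphi'\otimes\varphi'$ gives $4$, whereas $\Pi_1$ and $\Pi_2$ together give $6$. This contradicts \eqref{slice}.

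So we may assume that $F_1=\sigma_1\otimes\sigma_3$ is a product of single factors. Let $y=(y_1,y_3)$ be any word of $F_1$ with $y_1\ne y_3$. Then $\Sigma[y]=\Gamma\otimes\Gamma$ pairs with $\varphi\otimes\varphi$ to give $1$, whereas $\Pi_1$ gives $3$. So \eqref{slice} fails at $y$ for some box, and in particular $y$ has a letter in $X$. Each of $\sigma_1,\sigma_3$ contains $a$ or $b$, so they must contain the same one, say $u$.

Now take $y=(u,x)$. Since \eqref{slice} fails, some box $\Pi$ with $\Pi[y]\ne0$ has a double factor on $\{0,3\}$ or $\{2,3\}$. This box is oblique, so by Lemma \ref{oblique} we have $u=b$, and its four distinct shifts contain $b^4$. The box $\Pi_1$, which is not oblique, also contains $b^4$. This contradicts $s(b^4)=4$.
\end{proof}

\section{Projective reflection groups with a monomial model}\label{class}

Let $G=\qc$. We call $G$ \emph{special} if $r\equiv p\equiv q\equiv n\equiv4\bmod8$. Let $\delta$ be the least divisor of $\GCD(p,n)$ which is greater than $2$ and, if $G$ is special, is not a multiple of $4$. If there is no such divisor we put $\delta=\infty$. A finite $\delta$ is an odd prime or $4$.

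\begin{thm}\label{main}
The group $\qc$ has a monomial model if and only if $n\le4\delta$. In particular, $G(r,p,n)$ has a monomial model if and only if $n\le4d$ for every divisor $d\ge3$ of $\GCD(p,n)$.
\end{thm}

A \emph{type} is a sequence $\nu=(n_i)_{i\in\Z_r}$ of nonnegative integers with $\sum n_i=n$ and $\sum in_i\equiv0\bmod q$. Let $d(\nu)$ be the number of multiples $t\in\Z_r$ of $r/p$ such that $n_{i+t}=n_i$ for all $i$. It divides $\GCD(p,n)$.

\begin{lem}\label{types}
The group $G$ has a monomial model if and only if no type $\nu$ with $d(\nu)\ge3$ has an entry $n_i\ge5$.
\end{lem}
\begin{proof}
We have $G=A\rtimes S_n$, where $A$ is the image of the group of diagonal matrices in $G(r,p,n)$. The characters of $A$ are the maps $g\mapsto\zeta_r^{\sum_jc_jz_j(g)}$, where $c\in\Z_r^n$ and $\sum c_j\equiv0\bmod q$. Two vectors give the same character if and only if they differ by a multiple of $(r/p,\ldots,r/p)$.

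Given $c$, put $B_i=\{j:c_j=i\}$ and $n_i=|B_i|$. Then $\nu=(n_i)$ is a type, and every type arises in this way. Let $d=d(\nu)$. The stabilizer in $S_n$ of the character consists of the permutations which, for some multiple $t$ of $r/d$, map every $B_i$ onto $B_{i+t}$. It is generated by the Young subgroup of the $B_i$ and by the element of order $d$ mapping each $B_i$ increasingly onto $B_{i+r/d}$. So it is isomorphic to
$$
(S_{n_0}\times\cdots\times S_{n_{r/d-1}})\wr C_d.
$$
Now apply Lemma \ref{little}(2) and Theorem \ref{wreath}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If a sequence $(n_i)$ with sum $n$ has period $r/d$, then
\begin{equation}\label{color}
\sum_{i=0}^{r-1}in_i=d\sum_{i=0}^{r/d-1}in_i+\frac{rn(d-1)}{2d}.
\end{equation}
If $G$ is special and $d=4$, the right-hand side is $2$ modulo $4$, as observed in the proof of \cite[Theorem 4.5]{Ca}. So for special $G$ no $d(\nu)$ is a multiple of $4$. In all cases, therefore, $d(\nu)\ge3$ implies $d(\nu)\ge\delta$. If $n\le4\delta$, the entries of such a type are at most $n/d(\nu)\le4$, and $G$ has a monomial model by Lemma \ref{types}.

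Now let $n>4\delta$, so that $m=n/\delta\ge5$. For an integer $h$ with $0\le h<r/\delta$, put $n_i=m$ if $i\equiv h\bmod r/\delta$ and $n_i=0$ otherwise. By Lemma \ref{types} it is enough to choose $h$ so that this sequence is a type. By \eqref{color} the condition is
$$
\delta hm+\frac{rm(\delta-1)}2\equiv0\bmod q.
$$
We can take $h=0$ unless $\delta=4$ and both $m$ and $r/q$ are odd. In this remaining case $8\mid r$, since otherwise $G$ would be special. Then $h=r/8$ makes the left-hand side equal to $2rm$.
\end{proof}

When $n\le4\delta$, the model is obtained explicitly by inducing the models of Proposition \ref{exist} as in Lemma \ref{little}. For example, if $3\mid n$ then $G(3,3,n)$ has a monomial model exactly for $n=3,6,9,12$. By \cite[Theorem 4.5 and Proposition 4.6]{Ca}, the groups with $\delta=\infty$ are precisely the involutory ones. So all involutory groups $\qc$ have a monomial model, including the special groups with $\GCD(p,n)=4$, to which the construction in \cite{Ca} does not apply.

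\section{Models}\label{models}

We finally construct a model of $G=\qc$ for arbitrary parameters, inside the module $(M,\varrho)$ of Theorem \ref{caselli}. Since $pq\mid rn$, the scalar $\zeta_p$ lies in $G(r,q,n)$, and we can define an operator $T$ on $M$ by $TC_v=C_{\zeta_pv}$. Let $M_j$ be its eigenspace for the eigenvalue $\zeta_p^j$. This space has the basis
$$
\sum_{i\in\Z_p}\zeta_p^{-ij}C_{\zeta_p^iv},
$$
where $v$ runs over one lift of each symmetric element of the dual group $G(r,q,p,n)$.

The \emph{support} of $g\in G(r,n)$ is the set of indices $i$ with $g_{ii}\ne1$. We call $g$ a \emph{colored $k$-cycle} if its support is a single orbit of $|g|$, of size $k$. Let $Z_{k,c}\in\C G(r,n)$ be the sum of the colored $k$-cycles of color $c$. For a divisor $d$ of $\GCD(p,n)$ we let
$$
M^{(d)}\eqdef\{u\in M:\ \varrho(Z_{k,c})u=0\text{ for all $k\in[n]$ and all }c\not\equiv0\bmod d\}.
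$$

\begin{thm}\label{uniform}
Let $e=\GCD(p,n)$. Then the subspace
$$
\bigoplus_{j=0}^{e-1}\Big(M_j\cap\sum_{d\mid e,\ d>j}M^{(d)}\Big)
$$
of $M$, with the action $\varrho$, is a $\qc$-model.
\end{thm}
\begin{proof}
The linear character $\omega(g)=\zeta_p^{z(g)}$ of $G(r,n)/C_q$ has order $p$ and kernel $G$. The definition of $\varrho$ gives $\varrho(g)T=\omega(g)T\varrho(g)$. So $T$ commutes with $G$, and it maps each irreducible $G(r,n)$-submodule $V$ of $M$ onto the unique submodule isomorphic to $\omega\otimes V$. Let $s(V)$ be the order of the stabilizer of the class of $V$ in $\langle\omega\rangle$. It divides $p$, and evaluation at $\zeta_rI$ shows that it divides $n$.

The elements $Z_{k,c}$ generate the center of $\C G(r,n)$. This follows by induction on the size of the support: the product of the $Z_{k,c}$ attached to the cycles of $g$ is a positive multiple of the class sum of $g$, plus terms with smaller support. The color is additive, so $V\subseteq M^{(d)}$ if and only if every class sum of color not divisible by $d$ annihilates $V$. This means that the character of $V$ is fixed by $\omega^{p/d}$, that is, $d\mid s(V)$. Hence the inner sum in the statement is the sum of the $V$ with $s(V)>j$.

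Fix $V$, and put $s=s(V)$ and $O=V\oplus TV\oplus\cdots\oplus T^{p/s-1}V$. The space in the statement is the direct sum, over the distinct subspaces $O$, of the modules $\bigoplus_{j=0}^{s-1}(M_j\cap O)$. Projection onto $V$ identifies $M_j\cap O$, as a $G$-module, with the $\zeta_s^j$-eigenspace of $T^{p/s}$ on $V$. So $\bigoplus_{j=0}^{s-1}(M_j\cap O)$ is isomorphic to the restriction of $V$ to $G$.

Our module is therefore the sum of the restrictions to $G$ of one irreducible representation of $G(r,n)/C_q$ from each $\langle\omega\rangle$-orbit. By Clifford theory for a cyclic quotient, these restrictions are multiplicity-free and pairwise disjoint, and together they contain every irreducible representation of $G$.
\end{proof}

The summand with $j=0$ is the whole of $M_0$. If $\GCD(p,n)=1$ it is the model of \cite{Ca}. If $\GCD(p,n)=2$ it is the submodule of that model spanned by the symmetric elements, and so the summand with $j=1$ is isomorphic to the submodule spanned by the antisymmetric ones. For $n>4\delta$, Theorem \ref{main} shows that the action in Theorem \ref{uniform} is not monomial in any basis.

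\begin{thebibliography}{99}
\bibitem{APR1} R. Adin, A. Postnikov and Y. Roichman, Combinatorial Gelfand models, J. Algebra 320 (2008), 1311--1325.
\bibitem{APR2} R. Adin, A. Postnikov and Y. Roichman, A Gelfand model for wreath products, Israel J. Math. 179 (2010), 381--402.
\bibitem{B} R.W. Baddeley, Models and involution models for wreath products and certain Weyl groups, J. London Math. Soc. 44 (1991), 55--74.
\bibitem{BGG} I.N. Bernstein, I.M. Gelfand and S.I. Gelfand, Models of representations of compact Lie groups, Funkcional. Anal. i Prilozen. 9 (1975), 61--62.
\bibitem{Ca} F. Caselli, Involutory reflection groups and their models, J. Algebra 324 (2010), 370--393, {\tt arXiv:0905.3649}.
\bibitem{CF} F. Caselli and R. Fulci, Gelfand models and Robinson--Schensted correspondence, {\tt arXiv:1101.5021}.
\bibitem{CM} F. Caselli and E. Marberg, Isomorphisms, automorphisms, and generalized involution models of projective reflection groups, {\tt arXiv:1208.6336}.
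\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, Atlas of finite groups, Oxford University Press, 1985.
\bibitem{IRS} N.F.J. Inglis, R.W. Richardson and J. Saxl, An explicit model for the complex representations of $S_n$, Arch. Math. (Basel) 54 (1990), 258--259.
\bibitem{JK} G. James and A. Kerber, The representation theory of the symmetric group, Addison-Wesley, 1981.
\bibitem{Ma} E. Marberg, Automorphisms and generalized involution models of finite complex reflection groups, {\tt arXiv:1007.4886}.
\bibitem{MZ} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, {\tt arXiv:2201.00748}.
\bibitem{Mar} A. Mar\'oti, On the orders of primitive groups, J. Algebra 258 (2002), 631--640.
\bibitem{Re} J.B. Remmel, A formula for the Kronecker products of Schur functions of hook shapes, J. Algebra 120 (1989), 100--118.
\bibitem{RD} C.M. Roney-Dougal, The primitive permutation groups of degree less than 2500, J. Algebra 292 (2005), 154--183.
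\bibitem{Sa} J. Saxl, On multiplicity-free permutation representations, in: Finite geometries and designs, London Math. Soc. Lecture Note Ser. 49 (1981), 337--353.
\bibitem{Sc} L.L. Scott, Representations in characteristic $p$, Proc. Sympos. Pure Math. 37 (1980), 319--331.
\bibitem{Se} J.-P. Serre, Linear representations of finite groups, Springer, 1977.
\bibitem{Tu} P. Turek, Multiplicity-free induced characters of symmetric groups, {\tt arXiv:2309.07761}.
\bibitem{Wie} H. Wielandt, Finite permutation groups, Academic Press, 1964.
\bibitem{Wil} M. Wildon, Multiplicity-free representations of symmetric groups, {\tt arXiv:0903.2864}.
\bibitem{Zh} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, {\tt arXiv:2609.15235}.
\end{thebibliography}

\end{document}
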